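\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Minimal Entropy of Maps of Compact Lie Groups and of Manifolds with Nilpotent Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
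We determine the infimum of the topological entropy in every homotopy class of continuous self-maps of a compact connected Lie group. It is the larger of two numbers: the entropy of the toral endomorphism induced on first homology and, when the degree is not zero, the logarithm of the index of the image of the fundamental group. With the torus replaced by a nilmanifold, this expression is an upper bound on every closed manifold of dimension at least four with virtually nilpotent fundamental group. It is the exact value when the universal cover has finite dimensional rational homology, and in particular when the Ricci curvature is nonnegative. We also show that the upper bound has no analogue for any fundamental group of exponential growth.
\end{abstract}


\section{Introduction}

In \cite{caldas_patrao}, Caldas and Patr\~ao reduced the topological entropy of a surjective endomorphism of a nilpotent or reductive Lie group $G$ to the entropy on the maximal central torus $T(G)$, and in \cite{patrao} Patr\~ao did the same for all connected Lie groups. For compact $G$, this means that all the entropy of an endomorphism can be read from the fundamental group. However, endomorphisms represent very few of the homotopy classes of self-maps of $G$. For a self-map $f$ of a closed manifold $M$, the entropy that is forced by topology is
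\[
  h[f] = \inf \{\, h(g) : g \text{ is continuous and homotopic to } f \,\},
\]
which we call the \emph{minimal entropy} of $f$. The search for the maps of least entropy in a given class goes back to Shub \cite{shub}.

There are general lower bounds for $h[f]$, coming from first homology \cite{manning}, from the fundamental group \cite{bowen:pi1} and from Nielsen numbers \cite{ivanov,jiang}. The exact value was found for tori by Misiurewicz and Przytycki \cite{mp:tori} and for infra-nilmanifolds by Marzantowicz and Przytycki \cite{marzantowicz} (see also \cite{felshtyn_lee}). These manifolds are aspherical, each class contains an affine map, and the task is to prove that it is a minimizer. On other manifolds there is usually no model to start from. The degree forces entropy on $C^1$ maps \cite{mp:degree}, and all of homology does so on $C^\infty$ maps \cite{yomdin}; see \cite{wang_wilkinson} for recent work on smooth minimizers. But Shub \cite{shub} found a continuous map of the sphere with degree two and zero entropy, and \cite{openai} gives a $C^1$ map with zero entropy and exponential growth in homology.

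These facts suggest that, on a compact connected Lie group $G$, the minimal entropy of an arbitrary map $f$ should be the entropy of the endomorphism $A_f$ which $f$ induces on the torus $H_1(G;\R)/H_1(G;\Z)$. We prove that this is true up to exactly one further obstruction:
\begin{equation}\label{eq:lie}
  h[f] =
  \begin{cases}
    h(A_f), & \deg f = 0, \\
    \max \bigl\{ h(A_f),\ \log\, [\pi_1(G) : f_*\pi_1(G)] \bigr\}, & \deg f \neq 0.
  \end{cases}
\end{equation}
For example, a self-map of $SO(3)$ has minimal entropy $\log 2$ when its degree is even and nonzero, and minimal entropy zero otherwise.

The group structure plays no role in this. Let $M$ be a closed manifold of dimension at least four with virtually nilpotent fundamental group. A self-map $f$ induces an endomorphism of a nilmanifold, and we denote its entropy by $\ell(f)$. Let $r(f)$ be the index of $f_*\pi_1(M)$ in $\pi_1(M)$ if every map homotopic to $f$ is surjective, and $r(f)=1$ otherwise. Our main result, Theorem \ref{thm:main}, states that
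\[
  h[f] \leq \max\{\ell(f),\ \log r(f)\},
\]
with equality whenever the universal cover of $M$ has finite dimensional rational homology. In these dimensions, this computes $h[f]$ for all maps of manifolds with finite fundamental group, of homogeneous spaces of compact Lie groups, and of manifolds with nonnegative Ricci curvature. We do not claim that the infimum is always attained.

The main point is the upper bound. As in Shub and Sullivan \cite{shub_sullivan}, we fit the map to a handle decomposition, which produces horseshoes of large entropy. With Krieger's markers \cite{krieger}, we find a factor of each horseshoe which has little entropy and still records how the orbits move in the universal cover. We then push the horseshoe into the boundary of the handles of lower index, where the fibers of the factor map can be enclosed in convex sets and collapsed without changing the manifold. The lower bounds adapt the shadowing argument of \cite{franks,mp:tori,marzantowicz} and the counting of preimages of \cite{mp:degree}.

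The paper is organized as follows. Section \ref{sec:preliminaries} gathers the tools. Section \ref{sec:relative} treats a single layer of handles, for an arbitrary fundamental group. In Section \ref{sec:nilpotent}, we prove the main theorem. Formula \eqref{eq:lie} is obtained in Section \ref{sec:lie}, for Lie groups of every dimension. Section \ref{sec:general} shows what fails when the hypotheses are removed.


\section{Preliminaries}\label{sec:preliminaries}

Manifolds are smooth and connected, with corners rounded, and maps are continuous. We regard $\Gamma=\pi_1(X)$ as the deck group of the universal cover $\wt X$. A self-map $f$ of $X$ always comes with a lift $\wt f$, which defines an endomorphism $\phi$ of $\Gamma$ by
\[
  \wt f(\gamma x) = \phi(\gamma)\wt f(x).
\]
The lift is carried along homotopies, so that $\phi$ does not change. A homotopy on a submanifold is extended to the whole manifold without comment. We write $a_m \preceq e^{am}$ when $\limsup \frac1m \log a_m \leq a$.

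By the variational principle, the entropy of a self-map of a compact metric space is the supremum of the entropies of its ergodic measures (see \cite{walters}). If $W$ is closed and $f(W)\subset W$, then either an ergodic measure is carried by $W$, or almost all of its orbits avoid $W$. Also, every ergodic measure of a factor is the image of an ergodic measure.

Let $\cov(Y)$ be the least number of unit balls that cover a set $Y$. The first item below follows from Corollary 16 of \cite{bowen}, and the second from Theorem 8.12 of \cite{walters}.

\begin{proposition}[Bowen]\label{prop:bowen}
\begin{enumerate}
\item[(a)] Let $\Phi$ be an endomorphism of a connected Lie group with a left invariant Riemannian metric, and let $a=\sum_{|\lambda|>1}\log|\lambda|$, where $\lambda$ runs over the eigenvalues of its differential $\Phi'$. Then $\cov(\Phi^m(B))\preceq e^{am}$ for every compact set $B$.
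\item[(b)] If $g$ is a self-map of a closed Riemannian manifold $M$, then $\cov(\wt g^{\,m}(D))\preceq e^{h(g)m}$ for every compact $D\subset\wt M$.
\end{enumerate}
\end{proposition}

We use Krieger's marker lemma \cite{krieger} in the form given in \cite{boyle}.

\begin{lemma}[Markers]\label{lem:markers}
Let $(\Sigma,\sigma)$ be a two-sided subshift and let $l>p\geq 2$. There is a clopen set $\mathcal M$ such that the visits of any orbit to $\mathcal M$ are at least $p$ apart, and such that the word $x_{-l}\cdots x_l$ has a period smaller than $p$ whenever $\sigma^i x\notin\mathcal M$ for all $|i|<p$.
\end{lemma}

\begin{proof}
List the cylinders $U_1,\dots,U_q$ of the words $x_{-l}\cdots x_l$ with no period smaller than $p$. Put $\mathcal M_0=\emptyset$ and $\mathcal M_j=\mathcal M_{j-1}\cup\bigl(U_j\setminus\bigcup_{|i|<p}\sigma^i\mathcal M_{j-1}\bigr)$. Then take $\mathcal M=\mathcal M_q$.
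\end{proof}

For a word $w$ which is trivial in a finitely presented group, $\Area(w)$ is the least number of conjugates of relators and their inverses whose product is $w$. The following is the Federer--Fleming inequality that underlies the Filling Theorem (see Section 5 of \cite{bridson}, and \cite{burillo_taback}).

\begin{proposition}\label{prop:filling}
Let a finitely presented group $\Gamma=\langle\mathcal X\mid\mathcal R\rangle$ act properly, cocompactly and isometrically on a simply connected Riemannian manifold with a base point $o$. Choose smooth paths $\alpha_x$ from $o$ to $xo$, for $x\in\mathcal X$, so that each word $w$ gives a path $\alpha_w$. There is a constant $K$ such that, if $w$ is trivial in $\Gamma$ and $\alpha_w$ bounds a Lipschitz disc of area $A$, then $\Area(w)\leq K(A+|w|)$.
\end{proposition}

We now turn to manifolds with boundary. Given a compact manifold $X$, a collar provides an embedding $j\colon X\to\interior X$ and a map $j'\colon X\to X$ with $j'j=\mathrm{id}$, both homotopic to the identity. For a self-map $f$, the map $jfj'$ is homotopic to $f$, takes its values in $j(X)$, and is conjugate to $f$ there. In particular, it has the same entropy. We call this operation \emph{pushing $f$ inside}.

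Suppose that $X$ is obtained from a compact $n$-manifold $W$ by attaching disjoint $k$-handles $H_e=D^k\times Z$ along $\partial D^k\times Z$, where $Z=[-1,1]^{n-k}$. Let $f$ be a self-map of the pair $(X,W)$. As a map of pairs, the restriction of $f$ to the core $e$ of a handle is homotopic to a sum of multiples of translates of cores,
\begin{equation}\label{eq:graph}
  f(e)=\sum_{i^-=e} d_i\,\gamma_i\, i^+ .
\end{equation}
Here $i$ runs over the edges of a finite directed graph whose vertices are the cores, and $i^-$ and $i^+$ are the origin and the end of $i$. We call it a \emph{transition graph} of $f$. For $k\leq 2$ the sum is an ordered product. We use $k=1$ only when $W$ is a ball, and then \eqref{eq:graph} is just a word in the cores.

We call the handles \emph{free} when $k\geq2$ and $\pi_1(W)\to\pi_1(X)=\Gamma$ is an isomorphism. In this case, by the relative Hurewicz theorem, $\pi_k(X,W)=H_k(\wt X,\wt W)$ is the free $\Z\Gamma$-module on chosen lifts $\wt H_e$. Then \eqref{eq:graph} is taken to be an expression for $\wt f_*$, and $\gamma_i\in\Gamma$ is called the \emph{label} of $i$.

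\begin{lemma}\label{lem:standard}
Choose disjoint convex $k$-discs $B_i$, placed in a row in the interior of the core $i^-$, maps $F_i\colon(B_i,\partial B_i)\to(D^k,\partial D^k)$ of degree $d_i$, and maps $\zeta_i\colon Z\to Z$. Then $f$ is homotopic relative to $W$ to a map which sends $B_i\times Z$ to $H_{i^+}$ by $F_i\times\zeta_i$, and sends the rest of the handles into $W$. For free handles, its lift sends $B_i\times Z\subset\wt H_{i^-}$ into $\gamma_i\wt H_{i^+}$.
\end{lemma}

\begin{proof}
The sum \eqref{eq:graph} is represented by a map of $D^k$ which equals $F_i$ on $B_i$ and sends the rest into $W$. Compose it with the projection $H_e\to D^k$, and deform $F_i\times0$ linearly to $F_i\times\zeta_i$. On $\partial B_i\times Z$ this deformation takes place in $W$, so it extends over the rest of the handle with values in $W$. The result is homotopic to $f$ as a map $(H_e,\partial D^k\times Z)\to(X,W)$. Insert the track of $\partial D^k\times Z$ under this homotopy in a collar that misses the sets $B_i\times Z$. The new map is homotopic to $f$ relative to $\partial D^k\times Z$. For free handles, do all this in $\wt X$.
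\end{proof}

The next estimate uses the radial expansion of Shub's example \cite{shub}.

\begin{corollary}\label{cor:standard}
Suppose that $k\geq3$, or that $d_i=\pm1$ for all $i$. Let $\varrho$ be the spectral radius of the transition graph. Then $f$ is homotopic relative to $W$ to a map with entropy at most $\max\{h(f|_W),\log\varrho\}$.
\end{corollary}

\begin{proof}
Write $D^k=[-1,1]\times D^{k-1}$. Take $B_i=I_i\times\frac12D^{k-1}$, $\zeta_i=0$ and
\[
  F_i(t,v)=\bigl(\tau_i(t),\ 2|v|\,\omega_i(v/|v|)\bigr).
\]
Here $\tau_i\colon I_i\to[-1,1]$ is an affine bijection with the sign of $d_i$, and $\omega_i$ is a self-map of $S^{k-2}$ of degree $|d_i|$, equal to the identity if $|d_i|=1$. An orbit that avoids $W$ has $v=0$, and its $Z$ coordinate vanishes after one step. The point $t$ is determined by the itinerary, which is a path in the graph.
\end{proof}

The last lemma of this section is a version of Hopf's theory of the degree (see \cite{epstein}). By that theory, when $M$ is orientable, $f$ is homotopic to a map that is not surjective if and only if $\deg f=0$.

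\begin{lemma}\label{lem:top}
Let $M$ be a closed manifold of dimension $n\geq3$. Let $M_{n-1}$ be obtained from $M_{n-2}$ by attaching $(n-1)$-handles, and $M$ from $M_{n-1}$ by attaching one $n$-handle $e$. Suppose that $f(M_{n-1})\subset M_{n-1}$, and write $\wt f_*e=c\,e$, with $c\in\Z\Gamma$.
\begin{enumerate}
\item[(a)] The number $r(f)$ is finite, and $f$ is homotopic relative to $M_{n-2}$ to a map that preserves $M_{n-1}$ and for which $c$ has at most $r(f)$ nonzero coefficients.
\item[(b)] If $r(f)>1$, then for every $g$ homotopic to $f$ the lift $\wh g\colon M\to\wh M=\wt M/\phi(\Gamma)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The cochain $e\mapsto c$ represents the pull-back $\mathfrak o\in H^n(M;\phi^*\Z\Gamma)$ of the class of $e\mapsto1$ in $H^n(M;\Z\Gamma)$. So $\mathfrak o$ is a homotopy invariant. Given an $(n-1)$-cochain, deform $f$ on each $(n-1)$-handle across a representative of its value in $\Z\Gamma=\pi_n(M,M_{n-1})$. This changes $c$ by the coboundary of the cochain, so every representative of $\mathfrak o$ is realized. By Poincar\'e duality, $H^n(M;\phi^*\Z\Gamma)$ is the quotient of $\Z\Gamma$ by the relations $\phi(\gamma)c=\pm c$, where the sign is the orientation character of $\gamma$. Hence $c$ can be chosen with at most one term in each coset of $\phi(\Gamma)$.

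If some $\wh g$ is not surjective, then $g$ factors through a noncompact connected $n$-manifold, and so $\mathfrak o=0$. If $\mathfrak o=0$, we can make $c=0$, and Lemma \ref{lem:standard} deforms $f$ into $M_{n-1}$, so that $r(f)=1$ and both claims hold. If $\mathfrak o\neq0$, then every $\wh g$ is surjective. In that case $\wh M$ is compact, every $g$ is surjective, and $r(f)=[\Gamma:\phi(\Gamma)]<\infty$.
\end{proof}


\section{The Relative Case}\label{sec:relative}

In this section, $X$ is obtained from $W$ by attaching free $k$-handles, where $n\geq4$ and $2\leq k\leq n-1$. The group $\Gamma$ is arbitrary, and $f$ is a self-map of $(X,W)$. Repeating edges, we assume that $d_i=\pm1$ in \eqref{eq:graph}. Let $(\Sigma,\sigma)$ be the shift on the two-sided paths of the transition graph. For $x\in\Sigma$, let $\gamma(x)$ be the label of the edge $x_0$, and put
\[
  \gamma^{(m)}(x)=\phi^{m-1}(\gamma(x))\,\phi^{m-2}(\gamma(\sigma x))\cdots\gamma(\sigma^{m-1}x).
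\]
This is the displacement in $\wt X$ of an orbit that follows $x$ for $m$ steps. We show that the entropy needed in the handles is bounded by the growth of the number of displacements, however large the number of paths is.

\subsection{Recoding}

For a locally constant map $b\colon\Sigma\to\Gamma$, put
\[
  \gamma_b(x)=\phi(b(x))\,\gamma(x)\,b(\sigma x)^{-1}.
\]
The sequences $\beta(x)=(\gamma_b(\sigma^jx))_{j\geq0}$ form a one-sided subshift $C_b$ over a finite alphabet. Its shift is also denoted by $\sigma$.

\begin{lemma}\label{lem:recoding}
Suppose that $|\gamma^{(m)}(\Sigma)|\preceq e^{am}$, with $a\geq0$. For every $\eps>0$, there is a locally constant $b$ such that $h(\sigma|_{C_b})\leq a+\eps$.
\end{lemma}

\begin{proof}
Choose $K\geq1$ with $|\gamma^{(m)}(\Sigma)|\leq Ke^{(a+\eps/2)m}$ for all $m$, and let $\mathcal M$ be given by Lemma \ref{lem:markers}. If $\sigma^{-j}x\in\mathcal M$ for some $0\leq j<2p$, take the least such $j$ and put $b(x)=\gamma^{(j)}(\sigma^{-j}x)$, where $\gamma^{(0)}=1$. Otherwise put $b(x)=1$.

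Along an orbit, call a \emph{block} an interval of times that starts at a visit to $\mathcal M$ and ends just before the next visit, or after $2p$ steps if that comes first. Since $\gamma^{(j+1)}(x)=\phi(\gamma^{(j)}(x))\gamma(\sigma^jx)$, the values of $\gamma_b$ on a block of length $m$ that starts at $x$ are
\[
  1,\ \dots,\ 1,\ \gamma^{(m)}(x).
\]
At a time outside the blocks, $\gamma_b=\gamma$.

We count the words of $C_b$ in the window $[0,L)$, where $L=l-p$. The position of the blocks is determined by the visits to $\mathcal M$ in $[-2p,L]$, for which there are at most $(p+1)^{L/p+4}$ choices. The blocks that end in the window have lengths at least $p$ and total length at most $L+2p$. So there are at most $K^{L/p+2}e^{(a+\eps/2)(L+2p)}$ choices for their last values. If a time $i$ of the window is outside the blocks, then there is no visit at distance less than $p$ from $i-p$. Hence $x$ has a period smaller than $p$ on the whole window. If the graph has $q$ edges, this leaves at most $pq^p$ choices for all the values outside the blocks together. Therefore
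\[
  h(\sigma|_{C_b})\leq\frac1L\log\Bigl(\bigl((p+1)K\bigr)^{L/p+4}\,e^{(a+\eps/2)(L+2p)}\,pq^p\Bigr).
\]
This is at most $a+\eps$ if we take first $p$ and then $l$ large.
\end{proof}

\subsection{Moving the Horseshoe}

Write each handle as $E\times[0,1]\times Z$, with $E=[-1,1]^{k-1}$ and coordinates $(t,y,z)$. Choose disjoint small cubes $E_i\subset\interior E$ centered on the first axis. Let $\tau_i\colon E_i\to E$ be the homothety, followed by the reflection in the first coordinate if $d_i=-1$. Let $\zeta_i$ be homotheties of $Z$ onto disjoint small cubes in $\interior Z$, again centered on the first axis.

The maps $\tau_i\times\zeta_i$ define a horseshoe in the \emph{bottom faces} $E\times\{0\}\times Z\subset\partial W$. We identify $\Sigma$ with its maximal invariant set. In each face, $\Sigma$ lies in a plane, and so in a hyperplane, since $n\geq4$. For $x\in\Sigma$, let $\wt x$ be the lift of $x$ in the chosen lift of its handle. We say that a map $g$ is \emph{compatible} with $\Sigma$ when
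\[
  \wt g(\wt x)=\gamma(x)\,\wt{\sigma x}\qquad\text{for all }x\in\Sigma.
\]

The first lemma makes the map compatible, and encloses the fibers of $\beta$ in convex sets. Except for one application in Section \ref{sec:lie}, we use it with $V=W$.

\begin{lemma}\label{lem:planting}
Let $V\subset W$ be a compact $n$-submanifold with $f(V)\subset\interior V$. Suppose that $\partial V$ is connected and contains the bottom faces, and that $\pi_1(\partial V)\to\Gamma$ is onto. Let $b$ be locally constant. Then there are an embedding $C_b\subset\R$, a topological chart $\R\times\R^{n-2}$ of $\partial V$, a compact convex set $\Theta\subset\R^{n-2}$ and a self-map $g$ of $V$ homotopic to $f|_V$ such that
\begin{enumerate}
\item[(a)] $g$ is compatible with $\Sigma$;
\item[(b)] $g(\{s\}\times\Theta)\subset\{\sigma s\}\times\Theta$ for every $s\in C_b$;
\item[(c)] an ergodic measure of $g$ is carried by $C_b\times\Theta$ or has entropy at most $h(f|_V)$.
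\end{enumerate}
\end{lemma}

\begin{proof}
Put $\wh x=b(x)\wt x$. Compatibility is equivalent to $\wt g(\wh x)=\gamma_b(x)\,\wh{\sigma x}$.

We first construct the chart. Cover $\Sigma$ by finitely many disjoint boxes in the bottom faces, on each of which $b$ is constant. Each box has a preferred lift, the one containing the points $\wh x$. Fix a smooth chart $\R\times\R^{n-2}$ of $\partial V$ and a lift of it to $\wt X$. One box at a time, and avoiding the others, shrink the box, slide it along a path into the chart, and straighten it so that its hyperplane section lies in $\{0\}\times\R^{n-2}$. Since $\pi_1(\partial V)\to\Gamma$ is onto, the path can be chosen so that the preferred lift ends in the lifted chart. Extend this to an isotopy of $\partial V$ and pull the chart back. We get a chart in which each $x\in\Sigma$ has coordinates $(0,\theta(x))$, with a lift that contains all the points $\wh x$.

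Embed $C_b$ in a compact interval $J$. By Tietze's theorem, there is a continuous $\bar\beta\colon\R^{n-2}\to\R$ with $\bar\beta(\theta(x))=\beta(x)$. After the change of coordinates $(s,\theta)\mapsto(s+\bar\beta(\theta),\theta)$, the point $x$ has coordinates $(\beta(x),\theta(x))$. Let $\Theta$ be a compact convex set containing $\theta(\Sigma)$, and put $Q=J\times\Theta$. Extend the shift of $C_b$ to a self-map of $J$, and extend $\theta(x)\mapsto\theta(\sigma x)$ to a self-map of $\Theta$. Their product is a map $F\colon Q\to Q$ which equals $\sigma$ on $\Sigma$.

Remove from $V$ a collar of $\partial V$ that misses $f(V)$, and call $V_0$ the remaining compact manifold. In the part of the collar over the chart, let $P$ be a cone with base $Q$ and apex $o\in\partial V_0$. Denote its points by $[q,t]$, where $[q,0]=o$ and $[q,1]=q$. Let $\wt o$ be the apex of the lift of $P$ whose base lies in the lifted chart.

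For each value $\delta$ of $\gamma_b$, choose a path $\eta_\delta$ in $V_0$ from $f(o)$ to $o$, whose lift from $\wt f(\wt o)$ ends at $\delta\wt o$. Choose also disjoint open sets $U_\delta\subset J$, where $U_\delta$ contains the sequences of $C_b$ that begin with $\delta$. Finally, let $\lambda\colon J\to[0,1]$ be continuous, supported in $\bigcup U_\delta$, and equal to $1$ exactly on $C_b$. Define $g=f$ on $V_0$. For $q=(s,\theta)$ with $s\in U_\delta$, define
\[
  g[q,t]=
  \begin{cases}
    \eta_\delta(2\lambda(s)t), & \lambda(s)t\leq1/2,\\
    [F(q),\,2\lambda(s)t-1], & \lambda(s)t\geq1/2,
  \end{cases}
\]
and put $g[q,t]=f(o)$ for the other $q$. This is a continuous self-map of $V_0\cup P$. As $P$ contracts to $o$, it is homotopic to $f$ in $V$, relative to $V_0$. The inclusion $V_0\cup P\subset V$ is a homotopy equivalence of compact absolute neighborhood retracts, so there is a strong deformation retraction $V\to V_0\cup P$. Composing with it, we extend $g$ to $V$.

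On $C_b\times\Theta$ we have $g=F$, which gives (b). Following the lift of $g$ along the segment from $\wt o$ to $\wh x$, we get (a). All the invariant measures are carried by $V_0\cup P$, and $g=f$ on the invariant set $V_0$. Along an orbit that stays in $P\setminus V_0$, the coordinate $t$ is replaced by $2\lambda(s)t-1$. This is smaller than $t$ unless $t=1$ and $s\in C_b$, which proves (c).
\end{proof}

Once the map is compatible, the recurrence in the handles can be pushed onto $\Sigma$.

\begin{lemma}\label{lem:pushing}
If $f$ is compatible with $\Sigma$, then it is homotopic relative to $W$ to a map whose invariant measures are all carried by $W$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:standard} with $B_i=E_i\times[\frac13,\frac23]$ and $F_i(t,y)=(\tau_i(t),3y-1)$. For $x\in\Sigma$, let $I_x$ be the segment $0\leq y\leq\frac13$ over $x$. It is mapped into $W$. Both ends of its lift are sent to $\gamma(x)\wt{\sigma x}$, the lower one by compatibility and the upper one by Lemma \ref{lem:standard}. Since the handles are free, $f|_{I_x}$ is a contractible loop in $W$.

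A contraction of one of these loops extends continuously to the nearby ones, and $\Sigma$ is compact and totally disconnected. So all the loops can be contracted at once, with their ends fixed. Apply Borsuk's homotopy extension theorem, with target $W$, to the closure of the complement of the sets $B_i\times Z$ in the handles. It makes $f$ constant on each $I_x$, without changing it on $W$ or on the sets $B_i\times Z$, and the rest of the handles still goes into $W$.

In each handle, choose a continuous $\rho\colon E\times Z\to[0,\frac13]$ that vanishes exactly on $\Sigma$ and equals $\frac13$ on $\partial E\times Z$. Let $\kappa$ preserve $(t,z)$ and act on $y$ as the piecewise affine map with
\[
  0\mapsto0,\qquad \tfrac13\mapsto\rho(t,z),\qquad \tfrac23\mapsto\rho(t,z)+\tfrac13,\qquad 1\mapsto1 .
\]
Extended by the identity on $W$, this is a surjective self-map of $X$, homotopic to the identity relative to $W$. Its only nontrivial fibers are the segments $I_x$. Hence $f=g\kappa$ for a continuous map $g$, which is homotopic to $f$ relative to $W$.

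An orbit of $g$ that avoids $W$ moves by the maps
\[
  (t,y,z)\mapsto\bigl(\tau_i(t),\ 3(y-\rho(t,z)),\ \zeta_i(z)\bigr).
\]
Suppose that such orbits carry an invariant measure. Its projection to the coordinates $(t,z)$ is invariant for the horseshoe, and so it is carried by $\Sigma$. Then $y$ is multiplied by $3$ almost everywhere, and therefore $y=0$ almost everywhere. But the points with $y=0$ belong to $W$, a contradiction.
\end{proof}

\subsection{Topological Entropy}

It remains to collapse the convex sets.

\begin{lemma}\label{lem:collapse}
Let $g$ be a self-map of $X$ and let $\R\times\R^{n-1}$ be a chart of $\interior X$. Let $C\subset\R$ be compact and let $\Theta\subset\R^{n-1}$ be compact and convex. Suppose that $g(\{s\}\times\Theta)\subset\{\sigma s\}\times\Theta$ for a map $\sigma\colon C\to C$, and that the ergodic measures of $g$ not carried by $C\times\Theta$ have entropy at most $a$. Then $g$ is homotopic to a map with entropy at most $\max\{a,h(\sigma)\}$.
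\end{lemma}

\begin{proof}
We may assume that $0\in\Theta$. In the chart, define
\[
  \kappa(s,v)=\bigl(s,\ \min\{1,\dist((s,v),C\times\Theta)\}\,v\bigr),
\]
and extend $\kappa$ by the identity. It is homotopic to the identity. By convexity, for fixed $s$ the distance to $C\times\Theta$ does not decrease along the rays from $v=0$. So $\kappa$ is surjective, and its only nontrivial fibers are the sets $\{s\}\times\Theta$ with $s\in C$. Thus $\kappa g=g'\kappa$ for a continuous map $g'$, which is homotopic to $g$. Every ergodic measure of $g'$ is the image of an ergodic measure $\mu$ of $g$. If $\mu$ is carried by $C\times\Theta$, its image is carried by $C\times\{0\}$, where $g'$ is $\sigma$. Otherwise, its image has entropy at most $a$.
\end{proof}

\begin{theorem}\label{thm:relative}
Let $X$ be obtained from $W$ by attaching free $k$-handles, with $n\geq4$ and $2\leq k\leq n-1$. Suppose that $\partial W$ is connected and that $\pi_1(\partial W)\to\pi_1(W)$ is onto. Let $f$ be a self-map of $(X,W)$ with $|\gamma^{(m)}(\Sigma)|\preceq e^{am}$, where $a\geq0$. Then, for every $\eps>0$, it is homotopic to a self-map $g$ of $X$ with
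\[
  h(g)\leq\max\{h(f|_W),\ a+\eps\}.
\]
\end{theorem}

\begin{proof}
If $\Sigma$ is empty, use Corollary \ref{cor:standard}. Otherwise, push $f|_W$ inside $W$, choose $b$ by Lemma \ref{lem:recoding}, and apply Lemma \ref{lem:planting} with $V=W$. These are homotopies of maps of the pair $(X,W)$, so they preserve \eqref{eq:graph}. After Lemma \ref{lem:pushing}, every ergodic measure is carried by $C_b\times\Theta$ or has entropy at most $h(f|_W)$. Now push the map inside $X$. The image of $\partial W$ has a bicollar in $\interior X$, so the chart of Lemma \ref{lem:planting} extends to a chart of $\interior X$. Lemma \ref{lem:collapse} completes the proof.
\end{proof}

The conditions on $\partial W$ hold whenever $W$ is built from handles of index at most $n-2$, because then $W$ is obtained from a collar of $\partial W$ by attaching the dual handles, which have index at least $2$.


\section{The Nilpotent Case}\label{sec:nilpotent}

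In this section, $f$ is a self-map of a closed $n$-manifold $M$ whose fundamental group $\Gamma$ is virtually nilpotent.

\subsection{Linearization}

For a suitable $q$, the subgroup $\Lambda$ generated by all the $q$-th powers in $\Gamma$ is nilpotent, torsion free and of finite index. It is normal and $\phi(\Lambda)\subset\Lambda$. By Malcev's theorems, $\Lambda$ is a cocompact lattice in a simply connected nilpotent Lie group $N$, and $\phi|_\Lambda$ extends to an endomorphism $\Phi$ of $N$. We define
\[
  \ell=\ell(f)=\sum_{|\lambda|>1}\log|\lambda|,
\]
where $\lambda$ runs over the eigenvalues of $\Phi'$, with multiplicity. By \cite{bowen}, this is the entropy of the map induced by $\Phi$ on the nilmanifold $\Lambda\backslash N$.

The whole group $\Gamma$ acts on $N$, as in \cite{lee}. Indeed, conjugation extends to an action of $\Gamma$ on $N$ by automorphisms. Identifying the two copies of $\Lambda$ in $N\rtimes\Gamma$, we get a Lie group $\wh\Gamma\supset\Gamma$ with finitely many components and identity component $N$. On it, $\Phi$ and $\phi$ define an endomorphism $\wh\phi$. A maximal compact subgroup $\Delta$ is finite, $\wh\Gamma=N\rtimes\Delta$, and $\wh\phi(\Delta)\subset y_0\Delta y_0^{-1}$ for some $y_0\in N$. So $\Gamma$ acts properly and cocompactly on $N=\wh\Gamma/\Delta$, and preserves a left invariant Riemannian metric. The subgroup $\Lambda$ acts by left translations, and the map $\Psi(y)=\Phi(y)y_0$ satisfies $\Psi(\gamma y)=\phi(\gamma)\Psi(y)$.

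Since $\Phi$ need not be hyperbolic, shadowing holds only up to a polynomial error.

\begin{lemma}\label{lem:shadowing}
For every compact $K\subset N$, there are a continuous map $w\colon K^{\mathbb N}\to N$ and a polynomial $P$ with the following property. If $y_{j+1}=\Phi(y_j)c_j$ for $j\geq1$, with $c=(c_j)\in K^{\mathbb N}$, then
\[
  \dist\bigl(y_{m+1},\ \Phi^m(y_1w(c)^{-1})\bigr)\leq P(m)\qquad\text{for all }m\geq0.
\]
\end{lemma}

\begin{proof}
If $z_{j+1}=\Phi(z_j)c_j$, then $y_{m+1}=\Phi^m(y_1z_1^{-1})z_{m+1}$. So it suffices to choose $z_1=w(c)$ continuously in such a way that $z_j$ has polynomial size in exponential coordinates, uniformly in $c$. Split the Lie algebra into complements of the successive terms of its lower central series. By the Baker--Campbell--Hausdorff formula, the $i$-th component of the recursion has the form
\[
  z^{(i)}_{j+1}=A_iz^{(i)}_j+q_j,
\]
where $A_i$ is linear and $q_j$ is a fixed polynomial in $c_j$ and in the previous components of $z_j$. By induction on $i$, the terms $q_j$ are continuous in $c$ and polynomially bounded in $j$. Let $q_j^+$ be the spectral projection of $q_j$ to the expanding subspace of $A_i$, and take $z^{(i)}_1=-\sum_{j\geq1}A_i^{-j}q_j^+$. The expanding part of $z^{(i)}_j$ is then $-\sum_{l\geq0}A_i^{-l-1}q^+_{j+l}$, which is polynomially bounded. So is the other part, because on it the powers of $A_i$ grow at most polynomially.
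\end{proof}

For a finite set $S\subset\Gamma$, put $S_m=\phi^{m-1}(S)\cdots\phi(S)S$. The growth of these sets defines the algebraic entropy of $\phi$ (see \cite{dikranjan}). Given a word $w$ in letters $x$, and words $v_x$, we denote by $w(v)$ the result of the substitution $x\mapsto v_x$.

\begin{proposition}\label{prop:growth}
\begin{enumerate}
\item[(a)] For every finite $S\subset\Gamma$, we have $|S_m|\preceq e^{\ell m}$.
\item[(b)] Given a finite presentation $\langle\mathcal X\mid\mathcal R\rangle$ of $\Gamma$, for each $m$ there are words $v_x$ representing $\phi^m(x)$ such that $|v_x|\preceq e^{\ell m}$ for $x\in\mathcal X$, and $\Area(\rho(v))\preceq e^{\ell m}$ for $\rho\in\mathcal R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $o$ be the identity of $N$.

(a) Take $\gamma_j\in S$, and put $\delta_1=1$ and $\delta_{j+1}=\phi(\delta_j)\gamma_j$. Every element of $S_m$ has the form $\delta_{m+1}$. The distance from $\delta_{j+1}o$ to $\Psi(\delta_jo)$ equals $\dist(\gamma_jo,\Psi(o))$. Hence the points $y_j=\delta_jo$ satisfy the hypothesis of Lemma \ref{lem:shadowing}, for a set $K$ that depends only on $S$. It follows that $S_mo$ lies within distance $P(m)$ of $\Phi^m(B)$, for a fixed compact set $B$. The group $N$ has polynomial growth, and the number of $\gamma$ with $\gamma o$ in a given unit ball is bounded. So the claim follows from Proposition \ref{prop:bowen}(a).

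(b) In left invariant frames, the differential of $\Psi$ is $\mathrm{Ad}(y_0^{-1})\Phi'$. It has the same eigenvalues as $\Phi'$, since the two maps agree on the quotients of the lower central series. Thus $\Psi^m$ multiplies lengths and areas by factors $\preceq e^{\ell m}$. In particular, $\dist(o,\Psi^m(o))\preceq e^{\ell m}$. Choose a word $w$ with $|w|\preceq e^{\ell m}$ such that $wo$ is within a bounded distance of $\Psi^m(o)$.

Let $\alpha_x$ be as in Proposition \ref{prop:filling}. Cut the path $w^{-1}\Psi^m\alpha_x$ into pieces of length at most one, and move their ends to nearby points of $\Gamma o$. This gives a word $v'_x$ representing $w^{-1}\phi^m(x)w$, together with a strip between the path and $\alpha_{v'_x}$. The length of the word and the area of the strip are $\preceq e^{\ell m}$. We take the ends of all the strips to be translates of one short path from $o$ to $w^{-1}\Psi^m(o)$, so that the strips fit together along any word.

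For $\rho\in\mathcal R$, fix a Lipschitz disc bounded by $\alpha_\rho$. Its image by $w^{-1}\Psi^m$, together with $|\rho|$ strips, is a disc of area $\preceq e^{\ell m}$ bounded by $\alpha_{\rho(v')}$. By Proposition \ref{prop:filling}, $\Area(\rho(v'))\preceq e^{\ell m}$. Finally, take $v_x=wv'_xw^{-1}$. Then $\rho(v)$ is conjugate to $\rho(v')$ in the free group, and so it has the same area.
\end{proof}

\subsection{Lower Bounds}

Since $N$ is contractible, there is a $\Gamma$-equivariant map $u\colon\wt M\to N$. It is proper, and it is unique up to bounded distance.

\begin{definition}[Full manifold]
The manifold $M$ is \emph{full} when every map $\wt M\to N$ at bounded distance from $u$ is surjective.
\end{definition}

\begin{lemma}\label{lem:full}
If $H_*(\wt M;\Q)$ is finite dimensional, then $M$ is full.
\end{lemma}

\begin{proof}
Let $d=\dim N$. Consider the spectral sequence
\[
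  H^p\bigl(\Lambda;\,H^q(\wt M;\Q)\otimes\Q\Lambda\bigr)\ \Longrightarrow\ H^{p+q}(\wt M/\Lambda;\Q\Lambda)=H_c^{p+q}(\wt M;\Q).
\]
The coefficient modules are free of finite rank, and $H^p(\Lambda;\Q\Lambda)=H^p_c(N;\Q)$ vanishes for $p\neq d$. So the edge map $u^*\colon H^d_c(N;\Q)\to H^d_c(\wt M;\Q)$ is injective. A map at bounded distance from $u$ is properly homotopic to $u$. If it were not surjective, it would miss an open set, and so it would induce zero on $H^d_c(N;\Q)$.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $g$ be homotopic to $f$.
\begin{enumerate}
\item[(a)] If $M$ is full, then $h(g)\geq\ell(f)$.
\item[(b)] If $n\geq3$, then $h(g)\geq\log r(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $c(x)=\Phi(u(x))^{-1}u(\wt g(x))$ is $\Lambda$-invariant, so its range $K$ is compact. With the notation of Lemma \ref{lem:shadowing}, the map
\[
  u'(x)=u(x)\,w\bigl(c(x),c(\wt gx),c(\wt g^{\,2}x),\dots\bigr)^{-1}
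\]
is continuous, is at bounded distance from $u$, and satisfies $\dist(u(\wt g^{\,m}x),\Phi^mu'(x))\leq P(m)$. Since $M$ is full, the closed unit ball $B$ of $N$ is $u'(D)$ for a compact set $D$. Polynomial growth and Proposition \ref{prop:bowen}(b) now give $\cov(\Phi^m(B))\preceq e^{h(g)m}$.

On the other hand, the expanding subspace of $\Phi'$ is the Lie algebra of a closed subgroup $N^+$, whose Haar measure is multiplied by $e^\ell$ under $\Phi$. A unit ball of $N$ meets $N^+$ in a set of bounded measure. So $\cov(\Phi^m(B))$ is at least a positive constant times $e^{\ell m}$.

(b) Suppose that $r=r(f)>1$. The $r$ points of $\wh M$ over a point $y\in M$ are uniformly separated, and by Lemma \ref{lem:top}(b) each of them has a preimage under $\wh g$. As $\wh g$ is uniformly continuous, there is $\eps>0$ such that every $y$ has $r$ preimages under $g$ at mutual distances greater than $\eps$. Iterating this choice gives $(m,\eps)$-separated sets with $r^m$ points.
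\end{proof}

\subsection{Topological Entropy}

Theorem \ref{thm:relative} does not apply to the handles that create the generators and the relations of $\Gamma$. For those, we use a redundant presentation, in which the growth of $\phi^m$ is spread over $m$ steps.

\begin{proposition}\label{prop:two_skeleton}
Suppose that $n\geq4$ and $a>\ell(f)$. There is a compact $n$-submanifold $W\subset M$, built from handles of index at most $2$, such that the pair $(M,W)$ is $2$-connected and $f$ is homotopic to a map $g$ with $g(W)\subset W$ and $h(g|_W)\leq a$.
\end{proposition}

\begin{proof}
Take a handle decomposition of $M$ with a single $0$-handle, and let $\langle\mathcal X\mid\mathcal R\rangle$ be the associated presentation of $\Gamma$. We may assume that $f$ sends the $0$-handle to a base point in it, with $f_*=\phi$. The ring $\Z\Gamma$ is Noetherian \cite{hall}, so the module $\pi_2(M)=H_2(\wt M)$ has finitely many generators $s_\nu$. Let $S\subset\Gamma$ be a finite set which contains $1$ and supports the coefficients in expressions of the elements $f_*s_\nu$. Then $f_*^ms_\nu$ has an expression with coefficients supported in $S_m$. Choose $a'$ with $\ell<a'<a$. By Proposition \ref{prop:growth}, we can fix $m\geq2$ and words $v_x$ representing $\phi^m(x)$ such that
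\[
  |S_m|,\quad |v_x|,\quad \Area(\rho(v))\quad\text{are all at most } e^{a'm}.
\]

\emph{A new presentation.} Let $\mathbb F$ be the free group on letters $x_j$, for $x\in\mathcal X$ and $0\leq j<m$, where $x_0=x$. Map it onto $\Gamma$ by $x_j\mapsto\phi^j(x)$. Then $\phi$ lifts to the endomorphism $\psi$ of $\mathbb F$ given by
\[
  \psi(x_j)=x_{j+1}\quad(j<m-1),\qquad\psi(x_{m-1})=v_x .
\]
Let $w_x$ be a word in $\mathcal X$ representing $\phi(x)$. For $\rho\in\mathcal R$, $x\in\mathcal X$ and $0\leq j<m$, consider the relators
\[
  \rho_j=\psi^j(\rho),\qquad c_{x,j}=\psi^j(x_1w_x^{-1}).
\]
They are trivial in $\Gamma$. They present $\Gamma$, because they include $\mathcal R$ and the $c_{x,j}$ express all the letters in terms of $\mathcal X$.

For $j<m-1$, the map $\psi$ just raises the index of a relator. The word $\psi(\rho_{m-1})=\rho(v)$ is a product of at most $e^{a'm}$ conjugates of elements of $\mathcal R^{\pm1}$. In the word
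\[
  \psi(c_{x,m-1})=\psi(v_x)\,w_x(v)^{-1},
\]
replace each letter $y_1$ of $\psi(v_x)$ by $w_y$. This costs $|v_x|$ conjugates of the relators $c_{y,0}^{\pm1}$. What is left is a word in $\mathcal X$ that is trivial in $\Gamma$, and so it is a product of conjugates of elements of $\mathcal R^{\pm1}$. Form the graph with the new relators as vertices and one edge for each factor in these products. No edge goes from a relator $\rho_j$ to a relator $c_{x,j'}$. So the adjacency matrix is block triangular, and its spectral radius is at most $e^{a'}$.

\emph{The submanifold.} Introduce canceling pairs of $1$-handles and $2$-handles, and slide the new $1$-handles over the old ones. In this way we get a handle decomposition of $M$ whose $1$-handlebody $W_1$ has the loops $x_j$ as cores, so that $\pi_1(W_1)=\mathbb F$. Every element of $\pi_2(M,W_1)$ is a product of translates of cores of $2$-handles and of their inverses. Joining parallel copies of these cores by disjoint bands in $\partial W_1$, which has dimension at least $3$, we can represent any finite family of elements of $\pi_2(M,W_1)$ by disjoint embedded discs. Their tubular neighborhoods are $2$-handles attached to $W_1$ inside $M$.

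We use this for two families at the same time. The first consists of the images of the classes $s_{\nu,j}=f_*^js_\nu$, for $0\leq j<m$. The second consists of one disc bounded by each of the relators $\rho_j$ and $c_{x,j}$. Let $W_2$ be the union of $W_1$ with the handles of the first family, and let $W$ be the union with all of them. Then $W_2$ has the homotopy type of the wedge of $W_1$ with spheres representing the $s_{\nu,j}$. Also, $\pi_1(W)=\Gamma$ and $\pi_2(W)\to\pi_2(M)$ is onto. Hence $(M,W)$ is $2$-connected.

\emph{The map.} Deform $f$ so that it preserves $W_1$ and induces $\psi$. Next, choose one lift in $\mathbb F$ for each element of $S_m$. Deform $f$, relative to $W_1$, so that it preserves $W_2$ and sends the sphere $s_{\nu,j}$ to $s_{\nu,j+1}$ for $j<m-1$. The sphere $s_{\nu,m-1}$ is sent to the expression of $f_*^ms_\nu$ in terms of the spheres of index $j=0$, written with the chosen lifts.

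Finally, let $e$ be the core of the handle of a relator. In $\pi_2(M,W_1)$, the class $f_*e$ has the same boundary as the product of translates of cores prescribed by the graph above. So the two differ by an element that comes from $\pi_2(M)$, and therefore from $\pi_2(W_2)$. Thus we can deform $f$, relative to $W_2$, so that it preserves $W$ and has that graph as a transition graph on $(W,W_2)$.

We now lower the entropy one layer at a time. A homotopy inside one of the submanifolds $W_1\subset W_2\subset W$ extends to a homotopy that preserves the larger ones, and it does not change their transition graphs. Corollary \ref{cor:standard}, applied to the $1$-handles, gives $h(f|_{W_1})\leq a'$. The handles of $W_2$ are free, with group $\mathbb F$. Along a path of their transition graph, the label is trivial except at every $m$-th step, where it takes at most $|S_m|$ values. So the paths of length $L$ have at most $m|S_m|^{L/m+1}\preceq e^{a'L}$ different displacements, and Theorem \ref{thm:relative} gives $h(f|_{W_2})\leq a$. A last application of Corollary \ref{cor:standard} gives $h(f|_W)\leq a$.
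\end{proof}

\begin{theorem}\label{thm:main}
Let $M$ be a closed manifold of dimension at least $4$ with virtually nilpotent fundamental group, and let $f\colon M\to M$ be continuous. Then
\[
  h[f]\leq\max\{\ell(f),\ \log r(f)\}.
\]
Equality holds if $M$ is full, and in particular if $H_*(\wt M;\Q)$ is finite dimensional.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:lower} and Lemma \ref{lem:full}, only the inequality has to be proved. Fix $a>\ell(f)$, and let $W$ be given by Proposition \ref{prop:two_skeleton}. We may assume that $f(W)\subset W$ and $h(f|_W)\leq a$. Since $\partial W$ is connected, so is the complement of $W$. Hence $M$ is obtained from $W$ by attaching handles in order of index, with no $0$-handle and with a single $n$-handle. Let $M_k$ be the union of $W$ with the handles of index at most $k$. Then $\pi_1(M_k)=\Gamma$ for $k\geq2$.

Since $(M,W)$ is $2$-connected, we can deform $f$, relative to $W$, so that $f(M_2)\subset W$. Then $h(f|_{M_2})\leq a$.

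Let $3\leq k\leq n-1$, and suppose that $f$ preserves $M_{k-1}$ with entropy at most $a$ there. By cellular approximation relative to $M_{k-1}$, we may assume that $f$ preserves $M_k$. If $k=n-1$, apply Lemma \ref{lem:top}(a) at this point. The $k$-handles are free, and $M_{k-1}$ is built from handles of index at most $n-2$. If $S$ is the set of labels of a transition graph, then $\gamma^{(m)}(\Sigma)\subset S_m$. So Proposition \ref{prop:growth}(a) and Theorem \ref{thm:relative} give a homotopy inside $M_k$ after which $h(f|_{M_k})\leq a$.

The last of these homotopies takes place inside $M_{n-1}$, and so it does not change the element $c$ of Lemma \ref{lem:top}. Thus the $n$-handle has a transition graph with at most $r(f)$ edges, whose multiplicities $d_i$ are the coefficients of $c$. Corollary \ref{cor:standard} yields a map with entropy at most $\max\{a,\log r(f)\}$. Now let $a$ decrease to $\ell(f)$.
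\end{proof}

The theorem applies to many familiar manifolds.

\begin{corollary}\label{cor:ricci}
Let $M$ be a closed manifold of dimension at least $4$. If $M$ has a metric of nonnegative Ricci curvature, for instance if it is a homogeneous space of a compact Lie group, then $h[f]=\max\{\ell(f),\log r(f)\}$ for every $f$. If $\pi_1(M)$ is finite, then $h[f]=\log r(f)$.
\end{corollary}

\begin{proof}
In the first case, by Cheeger and Gromoll \cite{cheeger_gromoll}, $\pi_1(M)$ is virtually abelian and $\wt M$ is the product of a Euclidean space and a compact manifold. In the second case, $\wt M$ is compact and $N$ is trivial.
\end{proof}


\section{The Case of Compact Lie Groups}\label{sec:lie}

For Lie groups, the restriction on the dimension can be removed.

\begin{theorem}\label{thm:lie}
Formula \eqref{eq:lie} holds for every continuous self-map $f$ of a compact connected Lie group $G$.
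\end{theorem}

\begin{proof}
The group $\Gamma=\pi_1(G)$ is abelian, so $N=H_1(G;\R)$ and $\ell(f)=h(A_f)$. As $G$ is orientable, the right side of \eqref{eq:lie} is $\max\{\ell(f),\log r(f)\}$. Corollary \ref{cor:ricci} settles the dimensions $n\geq4$. There remain the tori, $SU(2)$ and $SO(3)$. On a torus, $f$ is homotopic to $A_f$, and $\log r(f)\leq h(A_f)$, since $r(f)=\max\{1,|\det A_f|\}$. So Proposition \ref{prop:lower}(a) applies. For the other two groups, Proposition \ref{prop:lower} gives the lower bound.

Write $SU(2)$ as the union of a ball and a $3$-handle. Making $f$ constant on the ball and applying Corollary \ref{cor:standard}, we get a map with zero entropy.

The group $SO(3)$ has one handle of each index, $\Gamma=\Z/2$ and $\pi_2=0$. Let $M_k$ be the union of the handles of index at most $k$. If $\phi$ is trivial, we can make $f$ constant on $M_2$, with its value in $M_2$. The element $c\in\Z\Gamma$ has at most two terms, so Corollary \ref{cor:standard} gives $h[f]\leq\log2$. If moreover $\deg f=0$, then $f$ lifts to a map of degree zero to $S^3$, and so it is homotopic to a constant.

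Suppose now that $\phi$ is the identity. We must show that $h[f]=0$. We may assume that $f$ is the identity on $M_2$. We use the construction of Section \ref{sec:relative} with $k=n=3$ and $W=M_2$. Now $Z$ is a point, so the horseshoe $\Sigma$ is a one-sided full shift. It lies in a line, which is a hyperplane of the bottom face. Hence the proofs of Lemmas \ref{lem:planting}, \ref{lem:pushing} and \ref{lem:collapse} apply as they stand.

Since $\Gamma$ is finite, Lemma \ref{lem:recoding} gives a function $b$ on the two-sided shift with $h(\sigma|_{C_b})\leq\eps$. Say that $b$ depends only on the coordinates of index at least $-q$. Then $b'(x)=b(\sigma^qx)\gamma^{(q)}(x)^{-1}$ is a function on the one-sided shift. Since $\phi$ is the identity, $\gamma_{b'}=\gamma_b\circ\sigma^q$, and so $C_{b'}=C_b$.

Parametrize the $3$-handle so that its bottom face lies in $\partial M_1\cap\partial M_2$. Push $f$ inside the solid torus $M_1$, and apply Lemma \ref{lem:planting} to $b'$ with $V=M_1$, extending the homotopies so that they preserve $M_2$. The $2$-handle still has a transition graph with a single edge. After the construction of Corollary \ref{cor:standard}, the invariant measures carried by $M_2\setminus M_1$ have zero entropy. Lemmas \ref{lem:pushing} and \ref{lem:collapse} then give a map with entropy at most $\eps$.
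\end{proof}

The second term in \eqref{eq:lie} matters only when $f_*$ kills torsion.

\begin{corollary}
If $f_*$ is injective on the torsion subgroup of $\pi_1(G)$, and in particular if $\pi_1(G)$ is torsion free, then $h[f]=h(A_f)$. Every surjective endomorphism of $G$ has the least entropy among the continuous maps homotopic to it.
\end{corollary}

\begin{proof}
Under the first hypothesis, the index of $f_*\pi_1(G)$, when finite, equals $|\det A_f|$, which is at most $e^{h(A_f)}$. If $f$ is a surjective endomorphism, then $h(f)=h(f|_{T(G)})$ by \cite{caldas_patrao}. This equals $h(A_f)$, because $H_1(T(G);\R)\to H_1(G;\R)$ is an isomorphism, and $h(A_f)\leq h[f]$.
\end{proof}

For instance, for $k\geq2$ the map $x\mapsto x^k$ of $U(n)$ has minimal entropy $\log k$, while every $C^1$ map homotopic to it has entropy at least $n\log k$, by \cite{mp:degree}. Theorem \ref{thm:lie} also shows that minimal entropy is not additive under products. Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the $2$-torus, and let $f$ be the squaring map of $SO(3)$. Then $h[f]=\log2$, and yet
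\[
  h[A\times f]=\max\{h(A),\log2\}=h(A)<h[A]+h[f].
\]


\section{Remarks on the General Case}\label{sec:general}

The equality in Theorem \ref{thm:main} can fail when $M$ is not full. Given a finite connected $2$-complex $Y$, let $M_Y$ be the double of a regular neighborhood of $Y$ in $\R^5$. This closed manifold retracts onto $Y$ and has the same fundamental group. Take for $Y$ the union of the three coordinate $2$-tori of the $3$-torus, and let $f$ be the retraction followed by multiplication by $2$. Then $h(f)=\log4$, while $\ell(f)=\log8$.

The proof of the upper bound used nilpotency only through Proposition \ref{prop:growth} and the finite generation of $\pi_2(M)$. The growth of the sets $S_m$ is a true obstruction.

\begin{proposition}
Let $\phi$ be an endomorphism of a finitely presented group $\Gamma$, and let $S\subset\Gamma$ be finite and nonempty. There are a closed $5$-manifold with fundamental group $\Gamma$ and a self-map $f$ inducing $\phi$ such that $r(f)=1$ and
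\[
  h[f]\geq\limsup_{m\to\infty}\frac1m\log|S_m|.
\]
In particular, if $\Gamma$ has exponential growth, then there are maps that induce the identity of $\Gamma$ and have arbitrarily large minimal entropy.
\end{proposition}

\begin{proof}
Let $Y$ be the wedge of a presentation complex of $\Gamma$ and a $2$-sphere $s$. Consider a self-map of $Y$ that induces $\phi$ and sends $s$ to $\sum_{\gamma\in S}\gamma s$. Let $f$ be its composition with the retraction $M_Y\to Y$. It is not surjective, so $r(f)=1$. If $g$ is homotopic to $f$, then $\wt g^{\,m}(s)$ is homologous to a combination of the spheres $\gamma s$, for $\gamma\in S_m$, with positive coefficients. So its image under the lifted retraction contains all these spheres, and $\cov(\wt g^{\,m}(s))$ is at least a positive constant times $|S_m|$. Proposition \ref{prop:bowen}(b) gives the inequality. For the last claim, let $S$ be a large ball of $\Gamma$.
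\end{proof}

Thus a formula for $h[f]$ on arbitrary manifolds has to involve the action of $f$ on the chains of the universal cover, and not only $\phi$. In both examples, however, the homology of the universal cover is infinite dimensional. We do not know whether $h[f]$ is determined by $\phi$ and $r(f)$ on every closed manifold of dimension at least four whose universal cover has the homotopy type of a finite complex.


\end{document}
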